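\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\mc}{\mathcal}
\newcommand{\X}{{\mc X}}
\newcommand{\D}{{\mc D}}
\newcommand{\Dp}{{}^p{\mc D}}
\newcommand{\HH}{{\mc H}}
\newcommand{\Hp}{{}^p{\mc H}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[The perverse $t$--structure on Artin stacks]{A direct construction of the perverse $t$--structure on Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Laszlo and Olsson that the middle perversity defines a $t$--structure on the unbounded constructible derived category of an Artin stack locally of finite type over a field, with finite or adic coefficients. The proof does not use gluing of $t$--structures, descent for derived categories, or the case of schemes.
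\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the main theorem of Laszlo and Olsson \cite[5.1]{LO3}: on an Artin stack locally of finite type over a field, the support and cosupport conditions of the middle perversity define a $t$--structure on the unbounded constructible derived category, for finite as well as for adic coefficients.

The proof in \cite{LO3} has five stages. It treats bounded and then unbounded complexes on schemes, the same two cases on stacks of finite type, and finally general stacks. It rests on the gluing theorem \cite[1.4.10]{BBD} and on the operations constructed in \cite{LO1,LO2}. Liu and Zheng \cite{LZ} start instead from Gabber's $t$--structure on schemes \cite{Gab} and use $\infty$--categorical descent (see also \cite{BKV}). The descent step is short, but it presupposes the case of schemes, the $t$--exactness of smooth pullback, and enhanced derived categories satisfying descent. To reach the theorem above one must also restrict to constructible objects and compare with the categories of \cite{LO2}.

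Here one construction covers all cases. Given a complex $K$, take the closure of the set of points at which the costalk condition for $\Dp^{\geq 1}$ fails. For each irreducible component $Z$ of this locus, cone off $\tau_{\leq -\dim Z}R\Gamma_ZK$. By purity the new locus is nowhere dense in the old one, so when we repeat the operation it stops on every chart. This produces the truncation triangle. A formal lemma then reduces the orthogonality axiom to the equality $\Dp^{\leq 0}\cap\Dp^{\geq 1}=0$, which is a statement about stalks. No group of morphisms is ever computed, so we need neither $R\mc Hom$, nor duality, nor the normalization of adic complexes. The geometric input consists of three classical facts about sheaves on schemes, recalled in \ref{schemes}. The theorem for schemes and the $t$--exactness of smooth pullback are obtained as consequences.

\begin{rem}
The closest earlier argument is Kashiwara's \cite[3.5]{Kas}. He cones off truncated local cohomology along a fixed finite filtration by supports, for bounded complexes of Zariski sheaves on a noetherian scheme; see also \cite{Gab} and \cite[\S 5]{AJS}. We choose the supports from the complex at each step, which preserves constructibility and requires no global bound on dimensions. Shrinking a closed set by generic smoothness and purity goes back to \cite[\S 2.2]{BBD}, and \cite{AB} is a coherent analogue of that work on noetherian stacks. A colimit which is locally eventually constant already appears in \cite[5.2]{LO3}. For subcategories stable under both shifts, Lemma \ref{formal} is contained in \cite{JK}.
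\end{rem}

\begin{rem}
We do not need the stack to be a countable union of open substacks of finite type. Nor do we use the standing assumption of \cite{LO1} that schemes of finite type over the base have finite cohomological dimension.
\end{rem}

We fix a field $k$ and a complete discrete valuation ring $(\Lambda,\mathfrak m)$ whose residue characteristic is invertible in $k$, and put $\Lambda_n=\Lambda/\mathfrak m^{n+1}$. The letter $\X$ denotes an algebraic stack, in the sense of \cite{LMB}, locally of finite type over $k$.

\section{A criterion for $t$--structures}

\begin{lem}\label{formal}
Let $\mc L$ and $\mc R$ be strictly full subcategories of a triangulated category, stable under extensions, with $\mc L[1]\subset\mc L$ and $\mc R[-1]\subset\mc R$. Assume the following.
\begin{enumerate}
\item[(i)] An object lying in both $\mc L$ and $\mc R$ is zero.
\item[(ii)] Every object $K$ fits in a distinguished triangle $A\ra K\ra B$ with $A\in\mc L$ and $B\in\mc R$.
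\end{enumerate}
Then $(\mc L,\mc R[1])$ is a $t$--structure.
\end{lem}

\begin{proof}
We have to show that any $f:L\ra R$ with $L\in\mc L$ and $R\in\mc R$ is zero. Let $K$ be a cone of $f$ and choose $A\ra K\ra B$ as in (ii). The octahedral axiom for $R\ra K\ra B$ gives a factorization $L\ra F\ra R$ of $f$ and distinguished triangles
$$
L\ra F\ra A,\qquad B[-1]\ra F\ra R.
$$
The first shows that $F\in\mc L$ and the second that $F\in\mc R$. Hence $F=0$ and $f=0$.
\end{proof}

\section{Review of local cohomology}

This section fixes notation and recalls standard results.

\subsection{Coefficients}
We use the \'etale site of a scheme and the lisse-\'etale site of a stack. In the finite case a \emph{sheaf} is a sheaf of $\Lambda_n$--modules for a fixed $n$, and $\D(\X)=\D_c(\X,\Lambda_n)$ is the derived category of complexes with constructible cohomology.

In the adic case a \emph{sheaf} is a projective system $F=(F_n)$, where $F_n$ is a sheaf of $\Lambda_n$--modules. It is \emph{AR-null} if for some $r$ all the maps $F_{n+r}\ra F_n$ vanish. On a scheme of finite type we call $F$ \emph{constructible} if the $F_n$ are constructible and there is a map $N\ra F$ with AR-null kernel and cokernel, where the $N_n$ are constructible and $N_n=N_{n+1}\otimes\Lambda_n$. The system $N$ is then unique, and $F$ is \emph{lisse} if all the $N_n$ are locally constant. On $\X$ we call $F$ constructible if the $F_n$ are cartesian and the restriction $F_U$ to $U_{\text{\'et}}$ is constructible for every smooth $U\ra\X$ with $U$ of finite type. The category $\D(\X)=\mathbf D_c(\X,\Lambda)$ of \cite[\S 3]{LO2} is the derived category of complexes with constructible cohomology, modulo those whose cohomology sheaves are AR-null on every such $U$.

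In the adic case, the words ``zero'' and ``isomorphic'' for sheaves and stalks are meant modulo AR-null systems, unless we say ``literally''. These systems form a Serre subcategory preserved by additive functors applied levelwise, so exact sequences can be used as usual. In both cases $\D^{\leq a}$ and $\tau_{\leq a}$ refer to the standard $t$--structure.

\subsection{Schemes}\label{schemes}
Let $U$ be a scheme of finite type over $k$. For $Y\subset U$ closed, let $\Gamma_YF\subset F$ be the subsheaf of sections supported in $Y$, and put $\HH^q_Y=\HH^qR\Gamma_Y$. In the adic case these are computed levelwise. For $x\in U$ with closure $Y$, write $\dim x=\dim Y$, let $F_x$ be the stalk at a geometric point over $x$, and put
$$
H^q_x(K)=\HH^q_Y(K)_x.
$$
This depends only on the restriction of $K$ to a neighbourhood of $x$. A scheme $Z$ is \emph{essentially smooth} if $(Z\otimes_k\bar k)_{\rm red}$ is smooth. Every scheme of finite type has a dense open subscheme with this property.

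Let $F$ be a constructible sheaf on $U$. We use the following facts.
\begin{enumerate}
\item[(A)] \emph{Stratification.} There is a finite partition of $U$ into locally closed subsets on which $F$ is lisse (see \cite[Rapport, \S 2]{SGA45} for the adic case). In particular the support $\{x\mid F_x\neq 0\}$ is constructible, and $F$ is zero on any open set disjoint from it.
\item[(B)] \emph{Finiteness.} The sheaves $\HH^p_Y(F)$ are constructible (\cite[Th.\ finitude, 1.1]{SGA45}, together with \cite[V.5.3.1]{SGA5} in the adic case). The functors $\HH^p_Y$ commute with smooth base change \cite[XVI.1.2]{SGA4}, and vanish literally on all sheaves for $p>2\dim U+1$ (apply \cite[X.4.3]{SGA4} over $\bar k$).
\item[(C)] \emph{Purity.} Suppose that $F$ is zero outside an essentially smooth closed subscheme $Z$ and lisse on $Z$. If $x\in Z$ has codimension $c$ in $Z$, then $H^p_x(F)=0$ for $p\neq 2c$. This is \cite[XVI.3.7]{SGA4}, applied over $\bar k$ after shrinking $U$ around $x$ to make the closure of $x$ essentially smooth.
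\end{enumerate}

Since $\Gamma_Y$ has finite cohomological dimension, $\HH^q_Y(K)$ depends only on a bounded truncation of $K$ \cite[Tag 07K7]{Stacks}. So for every complex $K$, bounded or not, there is a convergent spectral sequence with finitely many nonzero columns
\begin{equation}\label{ss}
E_2^{pr}=\HH^p_Y(\HH^rK)\Longrightarrow\HH^{p+r}_Y(K).
\end{equation}
It shows that $R\Gamma_Y$ preserves complexes with constructible, or AR-null, cohomology. For the inclusion $i$ of $Y$, the adjunction $(i_*,i^*R\Gamma_Y)$ therefore passes to the categories $\D$, and $i^*R\Gamma_Y$ is the usual functor $i^!$. Thus $H^q_x(K)$ is the costalk $\HH^q(i_x^!K)$ of \cite[\S 3]{LO3}. Finally, $R\Gamma_YR\Gamma_Z=R\Gamma_Y$ for $Y\subset Z$, so
\begin{equation}\label{trans}
H^q_x(R\Gamma_ZK)\xrightarrow{\ \sim\ }H^q_x(K)\qquad\text{for $Z$ closed and $x\in Z$.}
\end{equation}

\subsection{Stacks}\label{stacks}
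A \emph{chart} is a smooth morphism $U\ra\X$ of constant relative dimension $d_U$, where $U$ is a scheme of finite type over $k$. An \emph{atlas} is a jointly surjective family of charts. For $x\in U$ put
$$
\delta(x)=\dim x-d_U,
$$
and write $\HH^q(K)_x$ and $H^q_x(K)$ for the stalks and costalks of $K_U$.

For $Z\subset|\X|$ let $Z_U$ be its inverse image in $U$. The map $U\ra|\X|$ is open with noetherian image, so it meets only finitely many irreducible components of any closed set. If $Z$ is closed and irreducible, then $Z_U$ is empty or of pure dimension $\dim Z+d_U$, where the integer $\dim Z$ does not depend on $U$. Indeed, irreducible open subsets $V\subset Z_U$ and $V'\subset Z_{U'}$ have overlapping images in $Z$, and $V\times_\X V'$ has dimension $\dim V+d_{U'}=\dim V'+d_U$.

For $Z\subset|\X|$ closed, let again $\Gamma_ZF\subset F$ be the subsheaf of sections vanishing outside $Z$. Then $R\Gamma_ZK=\Gamma_ZI$ for a K-injective resolution $K\ra I$, which exists by \cite{Ser}. The functor $F\mapsto F_U$ is exact and has an exact left adjoint \cite[\S 2]{LO2}. It therefore preserves K-injective resolutions, and
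$$
(R\Gamma_ZK)_U=R\Gamma_{Z_U}(K_U).
$$
By (B) and \eqref{ss}, if $K$ has constructible cohomology then so does $R\Gamma_ZK$. (Being cartesian can be tested on smooth morphisms \cite[3.8]{Ols}.)

\section{The perverse $t$--structure for stacks}

Fix an atlas of $\X$. In this section a chart means a member of this atlas, and a \emph{point} means a point of one of its charts. Define full subcategories of $\D(\X)$ by
\begin{align*}
\Dp^{\leq 0}&=\{K\mid \HH^q(K)_x=0\text{ for all points $x$ and all }q>-\delta(x)\},\\
\Dp^{\geq 0}&=\{K\mid H^q_x(K)=0\text{ for all points $x$ and all }q<-\delta(x)\}.
\end{align*}
We check in \ref{compare} that these are the subcategories of \cite{LO3}. Call a point $x$ \emph{bad} for $K$ if $H^q_x(K)\neq 0$ for some $q\leq-\delta(x)$. Then $\Dp^{\geq 1}=\Dp^{\geq 0}[-1]$ consists of the complexes without bad points.

\begin{thm}\label{main}
For finite or adic coefficients, $(\Dp^{\leq 0},\Dp^{\geq 0})$ is a $t$--structure on $\D(\X)$.
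\end{thm}

\begin{proof}
We apply \ref{formal} to $\Dp^{\leq 0}$ and $\Dp^{\geq 1}$. Stability under extensions and under the relevant shifts is clear, and condition (i) is Lemma \ref{zero} below. It remains to construct the triangle (ii) for a complex $K$.

Define maps of complexes $K=K_0\ra K_1\ra\cdots$ as follows. Given $K_m$, let $W_m\subset|\X|$ be the closure of the image of its set of bad points. Choose a K-injective resolution $K_m\ra I_m$ and put
\begin{equation}\label{step}
E_m=\bigoplus_Z\tau_{\leq-\dim Z}\,\Gamma_ZI_m,\qquad K_{m+1}=\Cone(E_m\ra I_m),
\end{equation}
where $Z$ runs over the irreducible components of $W_m$. The sum is locally finite, so $E_m$ and $K_{m+1}$ have constructible cohomology. A point $x$ over $Z$ has $\delta(x)\leq\dim Z$, so $E_m\in\Dp^{\leq 0}$.

We claim that $W_{m+1}$ is a nowhere dense subset of $W_m$. It is a subset because $E_m$ vanishes outside $W_m$. Let $Z$ be a component of $W_m$, and let $x$ be a point lying over $Z$ and over no other component. Near $x$ the sum \eqref{step} has a single term, so \eqref{trans} and the five lemma give
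$$
H^q_x(K_{m+1})\simeq H^q_x(M),\qquad\text{where }M=\tau_{>-\dim Z}R\Gamma_ZK_m.
$$
By Lemma \ref{generic} below, $M$ has no bad point over some nonempty open subset of $Z$. After removing the other components, this subset is open in $W_m$, dense in $Z$, and disjoint from $W_{m+1}$. This proves the claim.

Let $B=\varinjlim K_m$ be the termwise colimit, and let $U$ be a chart with image $\mc U\subset\X$. Since $U\ra|\X|$ is open, $(W_{m+1})_U$ is nowhere dense in $(W_m)_U$. Hence $W_m$ is disjoint from $\mc U$ for all $m>\dim U$. For these $m$ the map $K_m\ra K_{m+1}$ is literally a quasi--isomorphism on $\mc U$, and by exactness of filtered colimits so is $K_m\ra B$. Therefore $B$ has constructible cohomology and no bad points, that is, $B\in\Dp^{\geq 1}$. Moreover, by the octahedral axiom $A=\Cone(K\ra B)[-1]$ is on $\mc U$ an iterated extension of $E_0,\dots,E_{\dim U}$. Hence $A\in\Dp^{\leq 0}$, and $A\ra K\ra B$ is the required triangle.
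\end{proof}

\begin{lem}\label{zero}
If $K\in\Dp^{\leq 0}\cap\Dp^{\geq 1}$, then $K=0$.
\end{lem}

\begin{proof}
Otherwise, by (A), on some chart the union of the supports of the sheaves $\HH^rK$ is nonempty. Choose a point $x$ of maximal dimension in this union, and let $Y$ be its closure. For each $r$ the support of $\HH^rK$ is constructible of dimension at most $\dim x$, so in some neighbourhood of $x$ it is contained in $Y$. Hence $H^p_x(\HH^rK)$ is $\HH^r(K)_x$ for $p=0$ and is zero for $p>0$. By \eqref{ss},
$$
H^q_x(K)\simeq\HH^q(K)_x\qquad\text{for all }q.
$$
The left side is zero for $q\leq-\delta(x)$ and the right side for $q>-\delta(x)$. This contradicts the choice of $x$.
\end{proof}

\begin{lem}\label{generic}
Let $Z\subset|\X|$ be closed and irreducible, and let $M\in\D^{>-\dim Z}$ be zero outside $Z$. Then $M$ has no bad point over some nonempty open subset of $Z$.
\end{lem}

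\begin{proof}
For each $r$ there is a nonempty open $Z_r\subset Z$ which is essentially smooth and on which $\HH^rM$ is lisse. Indeed (A) provides such a subset of $Z_U$ for any chart $U$ meeting $Z$, and we take its image, both properties being local for the smooth topology. Let $x\in U$ be a point over $\bigcap_rZ_r$. Its codimension in $Z_U$ is $c=\dim Z-\delta(x)$. If $H^p_x(\HH^rM)\neq 0$, then $r>-\dim Z$, and $p=2c$ by (C), so that
$$
p+r>c-\dim Z=-\delta(x).
$$
By \eqref{ss}, $x$ is not bad. If $M$ is bounded we can take all the $Z_r$ equal, and the lemma follows. For any pair $(Z,M)$ as in the statement, we have at least shown:
\begin{equation}\label{dense}
\text{a point whose image is dense in $Z$ is not bad for $M$.}
\end{equation}

To reduce to the bounded case, choose a chart $V$ meeting $Z$ and put $N=\tau_{>d_V}M$. Let $x$ be a point, of any chart, lying over the image of $V$, and let $Y\subset|\X|$ be the closure of the image of $x$. Since $Y_V\neq\emptyset$ we have $-\dim Y\leq d_V$, so \eqref{dense} applies to the pair $(Y,R\Gamma_YN)$. By \eqref{trans}, $x$ is not bad for $N$. Thus over the image of $V$ every bad point of $M$ is a bad point of the bounded complex $\tau_{\leq d_V}M$.
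\end{proof}

\section{Comparison of definitions}

It remains to identify the $t$--structure of \ref{main} with the one which \cite{LO3} defines in stages.

\begin{lem}\label{atlas}
All atlases of $\X$ give the same $t$--structure.
\end{lem}

\begin{proof}
A $t$--structure is determined by its nonpositive part, so we consider only $\Dp^{\leq 0}$. Let $x$ be a point of a chart $U$ of one atlas, and let $U'$ be a chart of another atlas whose image contains that of $x$. The fibre of $U\times_\X U'\ra U$ over $x$ contains a point of dimension $\dim x+d_{U'}$. Its image $x'\in U'$ has dimension at least $\dim x+d_{U'}-d_U$, so $\delta(x')\geq\delta(x)$. As $\HH^q(K)_x\simeq\HH^q(K)_{x'}$, the condition at $x'$ implies the condition at $x$.
\end{proof}

\begin{prop}\label{compare}
The subcategories $\Dp^{\leq 0}$ and $\Dp^{\geq 0}$ are those of {\rm\cite[5.1]{LO3}}.
\end{prop}

\begin{proof}
First let $\X$ be a scheme of finite type, of dimension $e$, with the identity as its only chart. For bounded complexes our conditions are those of \cite[\S 3]{LO3}. For unbounded $K$ the condition used there is the vanishing of $\Hp^0(\tau_{[a,b]}(K[j]))$ for $j>0$, respectively $j<0$, where $a\ll 0\ll b$.\footnote{The inequalities on $j$ are misprinted at the end of \S 3 of the arXiv version. We read them as they are used there in the proof of 4.1.} By definition, and then by taking right orthogonals, we have
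$$
\D^{\leq-e}\subset\Dp^{\leq 0}\subset\D^{\leq 0},\qquad \D^{\geq 0}\subset\Dp^{\geq 0}\subset\D^{\geq-e}.
$$
These inclusions show that our truncation functors preserve bounded complexes, that $\Hp^0(K)=\Hp^0(\tau_{[a,b]}K)$ for $a\leq-e$ and $b\geq 0$, and that our $t$--structure is nondegenerate. For a nondegenerate $t$--structure, $K$ lies in $\Dp^{\leq 0}$ (resp.\ $\Dp^{\geq 0}$) if and only if $\Hp^j(K)=0$ for $j>0$ (resp.\ $j<0$) \cite[1.3.7]{BBD}. So the two definitions agree.

On a stack of finite type, \cite[\S 4]{LO3} imposes these conditions on $K_U[d_U]$ for the charts $U$ of a finite atlas. This is our definition for that atlas. On a general stack, \cite[\S 5]{LO3} imposes them on every open substack of finite type. This is our definition for a union of finite atlases of these substacks. We conclude by \ref{atlas}.
\end{proof}

\begin{rem}
If $f:\mc Y\ra\X$ is smooth of relative dimension $d$, every chart of $\mc Y$ is a chart of $\X$. Hence \ref{atlas} also shows that $f^*[d]$ is $t$--exact, which for schemes is \cite[4.2.4]{BBD}.
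\end{rem}

\begin{thebibliography}{99}

\bibitem{AJS} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez and M. Saor\'{\i}n, \emph{Compactly generated $t$-structures on the derived category of a Noetherian ring}, J. Algebra \textbf{324} (2010); arXiv:0706.0499.

\bibitem{AB} D. Arinkin and R. Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010); arXiv:0902.0349.

\bibitem{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), Lecture Notes in Math. 269, 270, 305, Springer, 1972--73.

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BKV} A. Bouthier, D. Kazhdan and Y. Varshavsky, \emph{Perverse sheaves on infinite-dimensional stacks, and affine Springer theory}, Adv. Math. \textbf{408} (2022); arXiv:2003.01428.

\bibitem{SGA45} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

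\bibitem{Gab} O. Gabber, \emph{Notes on some $t$-structures}, in Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem{SGA5} A. Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$} (SGA 5), Lecture Notes in Math. 589, Springer, 1977.

\bibitem{JK} P. J{\o}rgensen and K. Kato, \emph{Triangulated subcategories of extensions, stable $t$-structures, and triangles of recollements}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1201.2499.

\bibitem{Kas} M. Kashiwara, \emph{$t$-structures on the derived categories of holonomic $\mc D$-modules and coherent $\mc O$-modules}, Mosc. Math. J. \textbf{4} (2004); arXiv:math/0302086.

\bibitem{LO1} Y. Laszlo and M. Olsson, \emph{The six operations for sheaves on Artin stacks I: finite coefficients}, Publ. Math. IH\'ES \textbf{107} (2008); arXiv:math/0512097.

\bibitem{LO2} Y. Laszlo and M. Olsson, \emph{The six operations for sheaves on Artin stacks II: adic coefficients}, Publ. Math. IH\'ES \textbf{107} (2008); arXiv:math/0603680.

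\bibitem{LO3} Y. Laszlo and M. Olsson, \emph{Perverse sheaves on Artin stacks}, arXiv:math/0606175.

\bibitem{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem{LZ} Y. Liu and W. Zheng, \emph{Enhanced adic formalism and perverse $t$-structures for higher Artin stacks}, arXiv:1404.1128.

\bibitem{Ols} M. Olsson, \emph{Sheaves on Artin stacks}, J. Reine Angew. Math. \textbf{603} (2007).

\bibitem{Ser} C. Serp\'e, \emph{Resolution of unbounded complexes in Grothendieck categories}, J. Pure Appl. Algebra \textbf{177} (2003).

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
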